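# Semicontinuity of the weighted spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a relation between the mixed Hodge numbers and monodromy Jordan blocks of an isolated hypersurface singularity and those of the singularities into which it deforms. It implies that Steenbrink's semicontinuity theorem holds for spectral pairs, ordered lexicographically. This extends the adjacency conditions of Acuña and Kerr from one column of the Hodge–Deligne diagram of a $k$-Du Bois singularity to the whole diagram of an arbitrary one. At the level of Hodge modules the relation is sharp for each eigenvalue, and it is necessary and sufficient when the central monodromy has finite order.

---

When an isolated hypersurface singularity deforms into others, the Hodge filtrations on their vanishing cohomologies are constrained by the semicontinuity of the spectrum. This was conjectured by Arnold [Ar] and proved by Varchenko [Va] and Steenbrink [St]. It says nothing about the weight filtration. Over a normal-crossing discriminant, weights are governed by the polarized relations of Kerr, Pearlstein and Robles [KPR], but the discriminant of a versal deformation is far from normal-crossing.

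Acuña and Kerr [AK] proposed to find Hodge adjacency conditions in this generality. They obtained them for $k$-Du Bois singularities, in the outermost column of the Hodge–Deligne diagram that can be nonzero. In this paper we obtain such conditions for every column, every eigenvalue, and every isolated hypersurface singularity.

To state the result, record each Jordan block of the monodromy by its *string* $\{a,a+1,\dots,b\}$ of spectral numbers. The multiset of strings is equivalent to the weighted spectrum, that is, to the spectral pairs. Call a sequence of strings $I,I+1,\dots,I+k-1$ a *ladder*, and write $|S|_J$ for the number of strings in a multiset $S$ which meet a set $J\subset\mathbb R$.

Suppose that a singularity with strings $S_0$ deforms to a hypersurface whose singular points have strings $S_1$. Our main Theorem 9 says that there are disjoint ladders in $S_1$, whose unions form a submultiset $C$ of $S_0$, such that
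$$|S_1|_J\;\le\;|S_0|_{J^\circ}+|C|_{\partial J}\qquad\text{for every closed interval $J$ of length }1.$$
So every nearby block meeting $J$ is counted, while a block of the central singularity may be counted at an endpoint only if it is assembled from a ladder. It follows that each lexicographic interval $[(\alpha,w),(\alpha+1,w))$ is a semicontinuity domain for spectral pairs (Corollary 10). It also follows that Varchenko's bound for projective hypersurfaces has a version for closed intervals (Corollary 12).

Theorem 9 is deduced from Theorem 3, which compares two limits of a variation of Hodge structure near an arbitrary plane curve discriminant. Along the way we get the same relation for non-isolated singularities in projective families with smooth total space (Corollary 8). In §2 we prove converses for Hodge modules: a complete one when the central monodromy has finite order (Theorem 13), and one for a single eigenvalue in general (Proposition 15).

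## 1. Ladder relations

A *string* is a set $\langle a,b\rangle=\{a,a+1,\dots,b\}\subset\mathbb Q$, of *size* $b-a+1\ge1$. A *ladder* is a sequence of strings $I,I+1,\dots,I+k-1$ with $k\ge1$. Its union is again a string. All multisets are finite, and ladders in a multiset are *disjoint* if together they use no string more often than it occurs.

**Definition 1.** Let $S_0,S_1$ be multisets of strings, and let $\underline\nu=(\nu^q)_{q\in\mathbb Z}$ be nonnegative integers. We write $S_1\trianglelefteq_{\underline\nu}S_0$ if there are disjoint ladders in $S_1$, whose unions form a submultiset $C\subset S_0$, such that
$$|S_1|_J\le|S_0|_{J^\circ}+|C|_{\partial J}+\nu^{\lfloor\alpha\rfloor+1}\qquad\text{for all }J=[\alpha,\alpha+1].\tag{1.1}$$
For $\underline\nu=0$ we write $S_1\trianglelefteq S_0$, and call this the *ladder relation*.

For $\gamma\in[0,1)$, let $S^\gamma$ denote the strings of $S$ lying in $\gamma+\mathbb Z$. The inequalities with $\alpha\in\gamma+\mathbb Z$ involve only the part $C^\gamma$ of $C$. We can therefore choose the ladders for one $\gamma$ at a time.

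### 1.1. Degenerations over a disk

By a *Hodge module* we mean a polarizable pure Hodge module over $\mathbb Q$, or an eigenspace of a finite abelian group acting on one. The same convention applies to mixed Hodge modules (MHM), mixed Hodge structures (MHS) and variations (VHS). We work near the origin of a disk or bidisk, which is shrunk as needed.

For a coordinate $t$, write $\psi_t=\bigoplus_\gamma\psi_t^\gamma$ and $\phi_t=\bigoplus_\gamma\phi_t^\gamma$ for the nearby and vanishing cycles. Here the monodromy $T=T_{\rm ss}e^N$ has eigenvalue $e^{2\pi i\gamma}$ on the $\gamma$-part, and $\phi_t^\gamma=\psi_t^\gamma$ for $\gamma\ne0$. We use the following facts from Saito's theory [Sa1, §§3.2, 5.1], [Sa2, §2 and Thm. 3.21].

- **(H1)** The functors $\psi_t,\phi_t$ are exact on MHMs. So are the extensions $j_{t!}K$ and $j_{t*}K$ of $K|_{t\ne0}$. The kernel and cokernel of $j_{t!}K\to K$ are those of $\mathrm{can}\colon\psi^0_tK\to\phi_t^0K$. The kernel and cokernel of $K\to j_{t*}K$ are those of $\mathrm{var}\colon\phi^0_tK\to\psi^0_tK(-1)$. If $K$ is supported on $t=0$, then $\psi_tK=0$ and $\phi_tK=K$.
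- **(H2)** Let $K$ be pure of weight $w$. The weight filtrations on $\psi_tK$ and $\phi^0_tK$ are the monodromy filtrations centered at $w-1$ and $w$. Moreover $K$ is the direct sum of a module supported on $t=0$ and an intermediate extension, and for the latter $\phi^0_t=\psi^0_t/\ker N$. The intermediate extension of a VHS with quasi-unipotent local monodromies is a Hodge module.
- **(H3)** Let $(K,F_\bullet)$ be the underlying filtered left $\mathcal D$-module, with $F_p=F^{-p}$ for a VHS. Let $\mathcal V^\bullet$ be its $V$-filtration, with $t\partial_t-\beta$ nilpotent on $\mathrm{Gr}_{\mathcal V}^\beta$. Then the maps
$$t\colon F_p\mathcal V^\beta\to F_p\mathcal V^{\beta+1}\ \ (\beta>-1),\qquad \partial_t\colon F_p\mathrm{Gr}_{\mathcal V}^\beta\to F_{p+1}\mathrm{Gr}_{\mathcal V}^{\beta-1}\ \ (\beta<0)$$
are bijective. We have $F_p\psi_t^\gamma K=F_p\mathrm{Gr}_{\mathcal V}^{-\gamma}$ and $F_p\phi_t^0K=F_{p+1}\mathrm{Gr}_{\mathcal V}^{-1}$.

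Put $h^p=\dim\mathrm{Gr}_F^p$. For a MHM $K$ on a disk, $\psi_tK$ has the same $h^p$ as the general fiber.

Let $K$ be a Hodge module of weight $r+1$ on a disk, and let $H=\bigoplus H^\gamma$ be $\psi_tK$ or $\phi_tK$. Following [KL], a vector of type $(p,q)$ in $H^\gamma$ has *spectral pair* $(p+\gamma,\,p+q)$. Since $N$ has type $(-1,-1)$, the spectral numbers of a bigraded Jordan block form a string. This defines a multiset $S(H)$, and we abbreviate $|H|_J=|S(H)|_J$.

By (H2), the entry $\alpha$ of $\langle a,b\rangle$ has weight
$$r'+2\alpha-a-b,\tag{1.2}$$
where $r'=r+1$ on $\phi^0_tK$ and $r'=r$ otherwise. So the strings and the spectral pairs determine each other.

We shall need to read spectral numbers off from lattices. Let $\Lambda,\Lambda'$ be finitely generated $\mathbb C\{t\}$-modules, with an identification $\Lambda[t^{-1}]=\Lambda'[t^{-1}]$. Choose a finitely generated $\Lambda''$ with compatible maps to both, which become isomorphisms on inverting $t$. Set
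$$[\Lambda:\Lambda']=\chi(\Lambda''\to\Lambda)-\chi(\Lambda''\to\Lambda'),\qquad\chi=\dim\operatorname{coker}-\dim\ker.$$
This index is independent of $\Lambda''$ and additive in exact sequences. Write $t^\gamma$ for the rank one VHS $\mathcal O\,t^\gamma$ of type $(0,0)$ on $t\neq0$.

**Lemma 2.** *Let $\mathcal G$ be a VHS on a punctured disk, with limit MHS $L$. For $\gamma\in[0,1)\cap\mathbb Q$, let $P^\gamma$ and $P^0$ be MHMs on the disk extending $\mathcal G\otimes t^\gamma$ and $\mathcal G$. Identify their localizations through multiplication by $t^\gamma$. Then*
$$[\mathrm{Gr}^F_{1-q}P^\gamma:\mathrm{Gr}^F_{1-q}P^0]=\dim F^q\phi_tP^\gamma-\dim F^q\phi_tP^0+|L|_{[q-1,\,q-1+\gamma)}.$$

*Proof.* The identification exists because both modules are regular. It matches the coherent $\mathcal O[t^{-1}]$-submodules $F_p[t^{-1}]$, because it does so off the origin.

Let $P$ be either module, and put $p=1-q$. The bijections $\partial_t$ in (H3) give
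$$\dim\mathrm{Gr}^F_p(P/\mathcal V^{>-1}P)=\sum_{i\ge0}\dim\mathrm{Gr}^F_{p-1-i}\phi_tP=\dim F^q\phi_tP.$$
The bijections $t$ show that $\mathcal V^{>-1}P$ embeds in $P[t^{-1}]$ with the induced filtration. They also let us replace $\mathcal V^{>-1}$ by $\mathcal V^{>0}$ in both modules without changing the index.

Our identification takes $\mathcal V^{>0}P^\gamma$ to $\mathcal V^{>-\gamma}P^0$. The remaining contribution is therefore
$$\dim\mathrm{Gr}^F_p(\mathcal V^{>-\gamma}P^0/\mathcal V^{>0}P^0)=\sum_{0\le\beta<\gamma}h^{q-1}(L^\beta).\qquad\blacksquare$$

### 1.2. Degenerations over a bidisk: arbitrary discriminant

Let $(s,t)$ be coordinates on $\Delta^2$. Let $\Sigma$ be a curve germ at the origin which contains $\{t=0\}$ but not $\{s=0\}$. Let $\mathcal H$ be a VHS of weight $r$ on $\Delta^2\setminus\Sigma$, with quasi-unipotent local monodromies.

Denote by $L_0$ and $L_1$ the limit MHSs of $\mathcal H$ as $t\to0$ along the disks $s=0$ and $s=c$, for small $c\ne0$. Put
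$$\nu=\sum_x\operatorname{rk}(T_x-1),$$
where $T_x$ runs over the local monodromies on the disk $s=c$ at its points $x\neq(c,0)$. For instance, $\mathcal H$ may come from any flat projective family with smooth general fiber, with the origin and the axis $t=0$ mapping to adjacent strata of the discriminant.

**Theorem 3.** *There are integers $\nu^q\ge0$ with $\sum_q\nu^q=\nu$ such that $S(L_1)\trianglelefteq_{\underline\nu}S(L_0)$.*

For later use, we run the proof with any Hodge module $M$ of weight $r+2$ which restricts to $\mathcal H$ off $\Sigma$. Then $\nu$ stands for the total dimension of the vanishing cycles of $M_c$ at points $t\ne0$. The subscript $c$ denotes restriction to the non-characteristic disk $s=c$. The theorem is the case $M=\mathrm{IC}(\mathcal H)$.

Fix an even $d$ such that the spectral numbers of $L_0$ and $L_1$ lie in $\frac2d\mathbb Z$. It suffices to verify (1.1) for $\alpha\in\frac1d\mathbb Z$, so we let $\gamma$ range over $\frac1d\mathbb Z\cap[0,1)$.

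Let $M^\gamma$ be the intermediate extension of $M\otimes t^\gamma$ across $t=0$, and put $K^\gamma=j_{t!}M^\gamma$. Then $\psi^0_tM^\gamma=\psi_t^\gamma M$, and (H1) and (H2) give
$$0\to A^\gamma\to K^\gamma\to M^\gamma\to0,\qquad A^\gamma=\ker N\subset\psi_t^\gamma M.\tag{1.3}$$

We may substitute $s^e$ for $s$, pulling back over $s\ne0$ and taking the intermediate extension. This changes none of $L_0,L_1,\nu$. It replaces the complex underlying $K^\gamma$ by its pullback, and so raises the monodromy of $\psi_sK^\gamma$ to the $e$-th power. Hence *we assume that the monodromy of each $\psi_sK^\gamma$ is unipotent*. The same then holds for all subquotients of $K^\gamma$.

Since $K^\gamma$ is smooth along $s=0$ away from the origin, $\Phi^\gamma:=\phi_sK^\gamma$ is a MHS. The complex underlying $K^\gamma$ restricts on $s=0$ to a shifted local system extended by zero. Thus (H1) gives
$$0\to j_{t!}(\mathcal H|_{s=0}\otimes t^\gamma)\to\psi_sK^\gamma\to\Phi^\gamma\to0.\tag{1.4}$$

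Define $\nu^q=h^q(\Phi^0)$. By (1.4), $\Phi^0$ is the stalk of $\psi_sK^0$ at the origin, which is the hypercohomology of $K^0_c$ on its disk. The Euler characteristic of a perverse sheaf on a disk is the total dimension of its vanishing cycles minus its generic rank. For $K^0_c$ the contribution of $t=0$ cancels the rank, so $\sum\nu^q=\nu$.

The proof of Theorem 3 computes the Hodge numbers of $\Phi^\gamma$ in two ways. Write $\delta J=|L_0|_J-|L_1|_J$.

**Lemma 4.** *For $q\in\mathbb Z$ and $\alpha=q-1+\gamma$,*
$$h^q(\Phi^\gamma)-\nu^q=\delta[q,q+\gamma)-\delta[q-1,q-1+\gamma)=\delta[\alpha,\alpha+1).$$

*Proof.* Fix $p$, and put $\Lambda^\gamma=F_p\mathcal V_s^0K^\gamma$, using the $V$-filtration along $s=0$. This coherent sheaf agrees with $F_pK^\gamma$ off the origin. By (H3) and unipotence, it has no $s$-torsion and $\Lambda^\gamma/s\Lambda^\gamma=F_p\psi_sK^\gamma$. For small $c\ne0$, it has no $(s-c)$-torsion and $\Lambda^\gamma/(s-c)\Lambda^\gamma=F_pK^\gamma_c$.

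As in Lemma 2, multiplication by $t^\gamma$ identifies $\Lambda^0[t^{-1}]$ with $\Lambda^\gamma[t^{-1}]$. Let $\Lambda''\subset\Lambda^\gamma\oplus\Lambda^0$ be the fiber product over this localization. The kernels and cokernels of its two projections are coherent and supported on $t=0$, so they are coherent over the $s$-disk.

For such a sheaf $\mathcal Q$, the number $\chi(s-c\colon\mathcal Q\to\mathcal Q)$ equals its rank for every $c$, including $c=0$. By the snake lemma, the index of $\Lambda^\gamma/(s-c)$ and $\Lambda^0/(s-c)$ at $t=0$ is therefore independent of $c$. Taking differences in $p$ gives
$$[\mathrm{Gr}^F_{1-q}K_c^\gamma:\mathrm{Gr}^F_{1-q}K^0_c]=[\mathrm{Gr}^F_{1-q}\psi_sK^\gamma:\mathrm{Gr}^F_{1-q}\psi_sK^0].$$

Apply Lemma 2 to both sides. For an extension by zero we have $\phi_t\cong\psi_t$, so $\dim F^q\phi_tK_c^\gamma=\operatorname{rk}F^q\mathcal H$. By (1.4), we have $\dim F^q\phi_t\psi_sK^\gamma=\operatorname{rk}F^q\mathcal H+\dim F^q\Phi^\gamma$. Hence
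$$\dim F^q\Phi^\gamma-\dim F^q\Phi^0=-\delta[q-1,q-1+\gamma).$$
Subtracting the same formula for $q+1$ gives the first equality. The second follows from $\delta[q-1,q)=h^{q-1}(L_0)-h^{q-1}(L_1)=0$. $\blacksquare$

Near a general discriminant the nearby cycle functors in $s$ and $t$ do not commute, but there is a substitute. For a MHS, put $E(H)=\sum h^{p,q}(H)u^pv^q$, and let $\mathbb L=uv$.

**Lemma 5.** *For every MHM $K$ on $\Delta^2$,*
$$E(\psi_s^0\psi_t^0K)-\mathbb L^{-1}E(\phi_s^0\phi_t^0K)=E(\psi_t^0\psi_s^0K)-\mathbb L^{-1}E(\phi_t^0\phi_s^0K).$$

*Proof.* In the Grothendieck group, with $\mathbb L$ acting as the twist $(-1)$, (H1) gives
$$(1-j_{s!})(1-j_{t!})K=(\phi^0_s-\psi^0_s)(\phi^0_t-\psi^0_t)K,$$
$$(1-j_{s*})(1-j_{t*})K=(\phi^0_s-\mathbb L\psi^0_s)(\phi^0_t-\mathbb L\psi^0_t)K.$$
The left sides are symmetric in $s$ and $t$, being the classes of the stalk and costalk at the origin. Subtract $\mathbb L$ times the first line from the second. The mixed terms cancel, leaving $(\mathbb L-1)(\mathbb L\psi^0_s\psi^0_t-\phi^0_s\phi^0_t)K$. Now apply $E$ and divide by $\mathbb L(\mathbb L-1)$. $\blacksquare$

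*Proof of Theorem 3.* Fix $\gamma$, and put $[m]=1+\mathbb L+\dots+\mathbb L^{m-1}$, with $[0]=0$. Represent the string $\langle p+\gamma,\,p+\gamma+m-1\rangle$ by the polynomial $u^pv^{r+1-m-p}[m]$. These polynomials are linearly independent, since their lowest terms are distinct. By (H2), $E(L_0^\gamma)$ is the sum of the polynomials of its strings.

Let $A_m=\mathrm{Gr}^W_{r+2-m}A^\gamma$ for $m\geq1$. This is a Hodge module on the $s$-axis. The Lefschetz decomposition gives, in the Grothendieck group,
$$\psi^0_tM^\gamma=\sum_m[m]A_m,\qquad\phi^0_tM^\gamma=\sum_m\mathbb L[m-1]A_m.$$
Write $A_m=A'_m\oplus A''_m$, where $A'_m$ is an intermediate extension and $A''_m$ is supported at the origin. By (H2) their polynomials have the following form.

- $E(\psi_sA'_m)$ is a sum of terms $y[k]$, with $y$ a monomial of degree $r+2-m-k$. Each such term contributes $y\mathbb L[k-1]$ to $E(\phi_sA'_m)$. List these terms, for all $m$, as triples $(y_i,m_i,k_i)$.
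- $E(A''_m)$ is a sum of monomials $z$ of degree $r+2-m$. List the pairs $(z,m)$, for all $m$, as $(z_j,n_j)$.

The general fiber of $A'_m$ records the lowest entries of the strings of size $m$ in $L_1^\gamma$. It has the same $h^p$ as $\psi_sA'_m$. So the $i$-th triple accounts for a ladder of $k_i$ strings of size $m_i$, whose union is represented by $y_i[m_i+k_i-1]$. These ladders partition $S(L_1^\gamma)$. Let $U$ be the multiset of their unions.

Put $g=\mathbb L^{-1}E(\phi_sM^\gamma)$. The monodromy filtration on $\phi_sM^\gamma$ is centered at $r+2$, so $g$ represents a multiset $G$ of strings. Likewise the polynomials $z_j[n_j-1]$ with $n_j\ge2$ represent a multiset $Z$ of strings.

Apply Lemma 5 to $M^\gamma$. Since $[m][k]-\mathbb L[m-1][k-1]=[m+k-1]$, it reads
$$\sum_iy_i[m_i+k_i-1]-\sum_jz_j[n_j-1]=E(L_0^\gamma)-g.\tag{1.5}$$
By linear independence, this is an equality of multisets
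$$S(L_0^\gamma)+Z=U+G.\tag{1.6}$$
Let $C^\gamma$ be the largest common submultiset of $U$ and $S(L_0^\gamma)$. Then (1.6) gives $U-C^\gamma\subset Z$.

On the other hand, (1.3) gives
$$E(\Phi^\gamma)=\mathbb Lg+\sum_iy_i\mathbb L[k_i-1]+\sum_jz_j.$$
Eliminating $g$ by (1.5), we get
$$E(\Phi^\gamma)-\mathbb LE(L_0^\gamma)+\mathbb L\sum_iy_i[m_i][k_i]=\sum_iy_i\big([m_i+1][k_i]-[m_i+k_i]\big)+\sum_jz_j[n_j].$$

Set $v=1$ and compare coefficients of $u^q$. Let $\alpha=q-1+\gamma$ and $J=[\alpha,\alpha+1]$. By Lemma 4, the coefficient on the left is
$$h^q(\Phi^\gamma)-h^{q-1}(L_0^\gamma)+h^{q-1}(L_1^\gamma)=\nu^q+\delta J^\circ.$$
If $y[m]$ represents a string, the coefficient of $u^q$ in $y[m+1]$ is $1$ when the string meets $\partial J$, and $0$ otherwise. Discarding the terms with $n_j=1$, we conclude that
$$\nu^q+\delta J^\circ\ \ge\ |L_1|_{\partial J}-|U|_{\partial J}+|Z|_{\partial J}\ \ge\ |L_1|_{\partial J}-|C^\gamma|_{\partial J}.$$
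This is (1.1). $\blacksquare$

**Remark 6.** (i) Each term $y_i[m_i][k_i]$ is a polarized degeneration in the sense of [KPR]. It turns a ladder into strings of sizes $m_i+k_i-1,\ m_i+k_i-3,\dots,|m_i-k_i|+1$. The effect of Lemma 5 is to discard all but the longest. For modules with abelian local monodromy on a surface germ, spectral pairs were computed by Némethi and Steenbrink [NS].

(ii) Lemma 4 is a form, for Hodge modules, of the passage to cyclic covers used in [Va] and [St]. Lemma 2 is a local version of the degree formula for rank one twists in [DS]. The information about weights comes from (1.6).

### 1.3. Degenerations over a bidisk: smooth total space

Call a Hodge module $M$ on $\Delta^2$ *non-characteristic* if $\phi_sM=0$. It is then smooth along $s=0$ away from the origin. Its restriction $M_0=\psi_sM$ is pure, because $N$ acts on it by zero. Put $V_0=\phi_tM_0$ and $V_1=\phi_tM_c$, both taken at $t=0$.

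**Theorem 7.** *If $M$ is non-characteristic, then $S(V_1)\trianglelefteq S(V_0)$.*

*Proof.* The pullback of the underlying complex under $s\mapsto s^e$ still has $\phi_s=0$, so it is the intermediate extension across $s=0$. Its restriction $M_0$ is unchanged. We may therefore keep the assumptions and notation of §1.2.

By (H1), $K^0$ has class $M+\psi_t^0M-\phi^0_tM$. Apply $\phi_t^0\psi_s$, use (1.4), and take Hodge numbers. This gives
$$\nu^q+h^q(L_0^0)-h^q(L_1^0)=h^q(V_0^0)-h^q(V_1^0).\tag{1.7}$$
Suppose that $\alpha\notin\mathbb Z$. Then $q=\lfloor\alpha\rfloor+1$ is the only integer in $J=[\alpha,\alpha+1]$, and it is interior. Since $V_i^\gamma=L_i^\gamma$ for $\gamma\ne0$, (1.7) converts the inequality of Theorem 3 into the required one.

It remains to treat $J=[q,q+1]$. Write $M=M^0\oplus M''$, with $M''$ supported on $t=0$. Since $\phi_sM''=0$, this summand is a VHS on the whole $s$-axis. It contributes the same one-element strings to $V_0$ and $V_1$. We put these into $C$ and assume that $M=M^0$.

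Now $G$ is empty in (1.6), so $S(L_0^0)\subset U$. Mark a collection of the ladders in $S(L_1^0)$ whose unions make up $S(L_0^0)$.

For a string $I$, let $I'$ be $I$ without its least element. By (H2), $S(V_1^0)$ consists of the nonempty $I'$ with $I\in S(L_1^0)$. Similarly $S(V_0^0)$ contains the nonempty $I'$ with $I\in S(L_0^0)$. So the marked ladders of strings of size at least $2$ yield ladders in $S(V_1^0)$, whose unions form a submultiset $C^0\subset S(V_0^0)$.

Since $h^q(L_0)=h^q(L_1)$, we have
$$|V_0|_{J^\circ}-|V_1|_{J^\circ}=|L_0|_{J^\circ}-|L_1|_{J^\circ}=|L_1|_{\{q\}}-|L_0|_{\{q\}}.$$
Each ladder contributes to the right side the number of its members containing $q$, less $1$ if it is marked and its union contains $q$. All these contributions are nonnegative, and we discard those of ladders of one-element strings. A string $I$ of size at least $2$ contains $q$ exactly when $I'$ meets $\partial J$. So the remaining contributions add up to $|V_1|_{\partial J}-|C^0|_{\partial J}$, as required. $\blacksquare$

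**Corollary 8.** *Let $\pi\colon\mathfrak X\to\Delta^2$ be a projective surjection from a connected complex manifold, with $s\circ\pi$ a submersion. Let $\mathfrak X_c\to\Delta$ be its restriction to $s=c$. Then for all $r$ and all small $c\ne0$, the vanishing cohomologies at $t=0$ satisfy*
$$S(H^r_{\rm van}(\mathfrak X_c))\trianglelefteq S(H^r_{\rm van}(\mathfrak X_0)).$$

*Proof.* Let $\dim\mathfrak X=n+2$. Projective direct images preserve purity and commute with $\psi$ and $\phi$ [Sa1, Thm. 5.3.1], [Sa2, Thm. 2.14]. Hence $M=\mathcal H^{r-n}\pi_*\mathbb Q^H_{\mathfrak X}[n+2]$ is a non-characteristic Hodge module, and its $V_0,V_1$ are the two vanishing cohomologies. $\blacksquare$

### 1.4. Adjacent isolated singularities

**Theorem 9.** *Let $f_s$ be a holomorphic one-parameter deformation of an isolated singularity $f_0\colon(\mathbb C^{n+1},0)\to(\mathbb C,0)$. Let $V_0$ be the vanishing cohomology of $f_0$. For small $c\neq0$, let $V_1$ be the direct sum of the vanishing cohomologies at the singular points of $\{f_c=0\}$ near the origin. Then*
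$$S(V_1)\trianglelefteq S(V_0).$$

*Proof.* We use Brieskorn's compactification argument, as in [KL, §1]. By finite determinacy and Bertini's theorem, we may take $f_0$ to be a polynomial of large degree $D$ whose projective hypersurface is singular only at the origin. By versality, we may then take $f_s=f_0+\sum u_i(s)g_i$, where $u_i(0)=0$ and the $g_i$ are polynomials of degree less than $D$.

Homogenize with a variable $z$, and put
$$\mathfrak X=\{\bar f_s=tz^D\}\subset\mathbb P^{n+1}\times\Delta^2.$$
Near the origin $\mathfrak X$ is the graph of $f_s$, and elsewhere on the central fiber it is smooth over $\Delta^2$. After shrinking, Corollary 8 applies with $r=n$. The vanishing cycles are supported at the singular points, so the two vanishing cohomologies are $V_0$ and $V_1$. $\blacksquare$

## 2. Working out the ladder relation

We now derive numerical statements which do not mention ladders, and then ask how far the relation is from being sufficient.

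One simple consequence will be used below. Let $\mu(S)$ be the sum of the sizes of the strings in $S$, and $\#S$ their number. A string of size $m$ meets $m+1$ of the intervals $[\alpha,\alpha+1]$ with $\alpha\in\gamma+\mathbb Z$ if it lies in $\gamma+\mathbb Z$, and $m$ of them otherwise. Summing (1.1) over these intervals, $S_1\trianglelefteq S_0$ therefore gives
$$\mu(S_0)-\mu(S_1)\ \ge\ \mu(S_0^\gamma-C^\gamma)+\#S_1^\gamma-\#C^\gamma.\tag{2.1}$$

### 2.1. Semicontinuity domains

Order $\mathbb R\times\mathbb Z$ lexicographically, by spectral number first and weight second.

**Corollary 10.** *Let $V_0,V_1$ be as in Theorem 7 or Theorem 9. Suppose that $w'<w$ or $w'=w+1$. Then for every $\alpha$, the closed interval*
$$[(\alpha,w),(\alpha+1,w')]$$
*contains at least as many spectral pairs of $V_0$ as of $V_1$. In particular, this holds for each half-open interval $[(\alpha,w),(\alpha+1,w))$, and the $i$-th largest spectral pair of $V_1$ is at most that of $V_0$.*

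*Proof.* Let $J=[\alpha,\alpha+1]$. For a string $I\subset\alpha+\mathbb Z$, let $\omega(I)$ be the integer (1.2). Call $I$ *low* if $\alpha\in I$ and $\omega(I)\ge w$. Call it *high* if $\alpha+1\in I$ and $\omega(I)+2\le w'$. No string is both, since $w'\le w+1$.

Say that a string is *missed* if it meets $\partial J$ but is neither low nor high. The number of spectral pairs in our interval is the number of strings meeting $J$, less the number of missed ones. By (1.1), it suffices to show that $C$ has no more missed strings than $S(V_1)$. So consider a ladder which meets $\partial J$ and has no missed member. We show that its union is not missed.

Suppose that all the members meeting $\partial J$ are low. The last of these contains $\alpha$, so it ends the ladder, because a successor would contain $\alpha+1$. The union therefore contains $\alpha$ and has $\omega$ at least as large, so it is low. Symmetrically, if these members are all high, so is the union.

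Otherwise, since $\omega(I+1)=\omega(I)-2$, there is a low member $I$ with $I+1$ high. Then $w\le\omega(I)\le w'$, which forces $w'=w+1$. The union contains both $\alpha$ and $\alpha+1$. It is low if its $\omega$ is at least $w$, and high otherwise.

The half-open intervals are the case $w'=w-1$. Adding their translates by $0,1,2,\dots$ gives the statement for each ray $\{\ge(\alpha,w)\}$, and hence the last assertion. $\blacksquare$

For $w\gg0$, the half-open intervals give Steenbrink's theorem for $(\alpha,\alpha+1]$. A $k$-Du Bois singularity has no spectral numbers above $n-k$. The rays starting at $(n-k,w)$ then constrain the column treated in [AK, §1.4]. For surfaces they are the inequalities $a_1\le a_0$ and $a_1+b_1\le a_0+b_0$ stated there.

**Example 11.** Consider the classical adjacencies $Q_{10}\to T_{3,3,4}\to\tilde E_6$ of surface singularities, and let $J=[1,2]$.

| | spectral numbers in $J^\circ$ | spectral pairs over $\partial J$ | strings meeting $\partial J$ |
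|---|---|---|---|
| $Q_{10}$ | 8 | none | none |
| $T_{3,3,4}$ | 7 | $(1,2),(2,4)$ | $\langle1,2\rangle$ |
| $\tilde E_6$ | 6 | $(1,3),(2,3)$ | $\{1\},\{2\}$ |

For both adjacencies (1.1) is an equality, and the second one uses the ladder $\{1\},\{2\}$. The second adjacency violates semicontinuity on $[(1,3),(2,3)]$. The first violates it on $[(1,2),(2,w')]$ for every $w'\ge4$. So Corollary 10 holds for no other value of $w'-w$.

**Corollary 12.** *Let $X\subset\mathbb P^{n+1}$ be a hypersurface of degree $d$ with isolated singularities, and let $J$ be a closed interval of length $1$. The total number of Jordan blocks at the singular points whose strings meet $J$ is at most*
$$\#\Big\{(k_0,\dots,k_n)\in\{1,\dots,d-1\}^{n+1}:\ \tfrac1d\textstyle\sum k_i\in J\Big\}.$$

*Proof.* As in [Va], write $X=\{F(x,z)=0\}$ with $z=0$ a general hyperplane, and put $f_s(x)=F(x,s)$. Then $f_0$ is a homogeneous isolated singularity, whose strings are the singletons $\{\frac1d\sum k_i\}$. Apply Theorem 9 and use $C\subset S_0$. $\blacksquare$

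For example, an ordinary triple point on a threefold has 15 strings meeting $[\frac43,\frac73]$, whereas a half-open unit interval meets at most 14. So a threefold of degree $d$ in $\mathbb P^4$ has at most $\frac{377}{9720}d^4+O(d^3)$ such points. The classical spectral bound gives the constant $\frac{377}{9072}$.

For plane curves, there is a topological counterpart in the Murasugi inequality, whose nullity terms count Jordan blocks. That inequality was used to study the spectrum in [BN], and the spectrum modulo $2$ in higher dimensions in [BNR].

### 2.2. Central monodromy of finite order

When all strings of $S_0$ have size $1$, as for quasi-homogeneous singularities, the ladder relation is the only condition that Hodge modules impose on the two weighted spectra.

**Theorem 13.** *Let $S_0$ be a multiset of one-element strings, and $S_1$ any multiset of strings. The following are equivalent:*

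*(a) $S_1\trianglelefteq S_0$.*

*(b) After the common strings are deleted, $|S_1|_J\le|S_0|_{J^\circ}$ for every closed interval $J$ of length $1$.*

*(c) There is a non-characteristic Hodge module on $\Delta^2$ with $S(V_0)=S_0$ and $S(V_1)=S_1$.*

*Proof.* Here every usable ladder is a single one-element string, and the best choice of $C$ is $S_0\cap S_1$. So (a) and (b) are equivalent. Theorem 7 gives (c)$\Rightarrow$(a).

Assume (b). We may form direct sums freely, because tensoring with a constant Hodge structure of type $(0,\pm1)$ adjusts the weight without changing the strings. Such structures occur as eigenspaces for the elliptic curve with an automorphism of order $4$.

Any singleton $\{\beta\}$ is the only string of $\phi_t$ for some module on a disk, namely a Tate twist of $\mathrm{IC}(t^{-\beta})$ or of a point module. Pulling it back by $t$ realizes $S_0=S_1=\{\{\beta\}\}$. Pulling it back by $t-s$ realizes the same $S_0$ with $S_1$ empty. So we may assume that $S_0$ and $S_1$ have no common string.

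*Reduction to a closed path.* By (b), the function
$$\lambda=\sum_{\{\beta\}\in S_0}\mathbf 1_{(\beta-1,\beta)}-\sum_{\langle a,b\rangle\in S_1}\mathbf 1_{[a-1,b]}$$
is nonnegative. It is lower semicontinuous, so it is a sum of indicator functions of open intervals. Comparing its one-sided jumps shows that the right endpoints of these intervals are the numbers $\beta$ and $a-1$, and the left endpoints are the numbers $\beta-1$ and $b$, with multiplicity.

Traverse each interval from left to right, and join the intervals by the jumps $\beta\mapsto\beta-1$ and $a-1\mapsto b$. This groups the intervals and the strings into closed paths. It is enough to realize one path.

Its length $\ell$ is a positive integer, since all jumps are integers. Parametrize it by a left-continuous function $x\colon\mathbb R/\ell\mathbb Z\to\mathbb R$ of slope $1$, with $x(\theta)\equiv\theta\bmod\mathbb Z$. The step function $Q(\theta)=\lceil x(\theta)\rceil$ behaves as follows.

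| at $\theta$ | $\theta\notin\mathbb Z$ | $\theta\in\mathbb Z$ |
|---|---|---|
| jump for $\{\beta\}$ | $\lfloor\beta\rfloor+1\to\lfloor\beta\rfloor$ | constant, equal to $\beta$ |
| jump for $\langle a,b\rangle$ | $\lfloor a\rfloor\to\lfloor b\rfloor+1$ | $a-1\to b+1$ |
| no jump of $x$ | constant | rises by $1$ |

If $Q$ is constant, then $S_1$ is empty and we are done. Assume that it is not.

*The variation.* Let $\mathcal W$ be the hypergeometric local system on $\mathbb P^1\setminus\{0,1,\infty\}$ with the following data. For each rise of $Q$ by $m$ at $\theta$, the monodromy at $0$ has a Jordan block of size $m$ with eigenvalue $e^{2\pi i\theta/\ell}$. For each fall at $\theta$, the monodromy along a large counterclockwise circle has the simple eigenvalue $e^{2\pi i\theta/\ell}$.

The two lists of eigenvalues are disjoint and have the same length. So $\mathcal W$ exists, is irreducible, and has a pseudo-reflection at $1$ [BH]. It underlies a VHS in our sense [Ka, Ch. 8]. Put
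$$\mathcal H'=\mathcal W(t/s^{e\ell}),\qquad\mathcal H=\mathcal W(t^\ell/s^{e\ell}),\qquad M=\mathrm{IC}(\mathcal H).$$
For sufficiently divisible $e$, both variations extend across $s=0$ for $t\ne0$ and satisfy the unipotence assumption of §1.2. We take $d$ there to be divisible by $\ell$, and use primes for the invariants of $\mathcal H'$.

*Its Hodge numbers.* These could be read from Fedorov's formula [Fe]; we derive them directly. For $\mathcal H'$ we have $\nu=1$, so by Lemma 4 each $\Phi'^\gamma$ is one-dimensional. Let $Q'(\gamma)$ be its Hodge index. For $\gamma\in\frac1d\mathbb Z/\mathbb Z$, the same lemma gives
$$u^{Q'(\gamma+1/d)}-u^{Q'(\gamma)}=(1-u)\sum_p\big(h^p(L_0'^\gamma)-h^p(L_1'^\gamma)\big)u^p.$$
So a block of $L'_1$ with Hodge indices $p,\dots,p+m-1$ makes $Q'$ rise from $p$ to $p+m$. A line of $L'_0$ with index $p$ makes it fall from $p+1$ to $p$. Thus $Q'(\theta/\ell)$ and $Q(\theta)$ have the same jumps, and after a Tate twist they are equal.

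Pullback by $t\mapsto t^\ell$ preserves the Hodge indices of the limits and raises the eigenvalues to the $\ell$-th power. By the table, $S(L_0)$ consists of the non-integral strings of $S_0$. Likewise $S(L_1)$ consists of the non-integral strings of $S_1$, a string $\langle a-1,b\rangle$ for each integral $\langle a,b\rangle\in S_1$, and some integral singletons. By (H2), $S(V_1)=S_1$.

*The module is non-characteristic.* Since $L_0^0=0$, the perverse sheaf $\psi_sM$ is the direct sum of an extension by zero and a skyscraper, with no morphisms between the two. The monodromy in $s$ is trivial on the first summand, because it is trivial off the origin. The second summand is the stalk at the origin, that is, the hypercohomology of $M_c$. Its monodromy is also trivial, because over $s\ne0$ the module $M$ is independent of $s$ in the coordinates $(s,t/s^e)$. Hence $N=0$ on $\psi_sM$, and $\phi_sM=0$ by (H2).

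*The integral strings of $V_0$.* These are singletons, since $L_0^0=0$. The direct image of $K^0$ under $t\mapsto t^\ell$ is $\bigoplus_jK'^{\,j/\ell}$. So $\nu^q$ is the number of $j\in\mathbb Z/\ell$ with $Q(j)=q$.

By (1.7), $h^q(V_0^0)$ equals $\nu^q$ minus the number of strings of $L_1$ starting at $q$. This leaves the integers $j$ at which $Q$ is constant with value $q$. By the table, their number is the multiplicity of $\{q\}$ in $S_0$. Thus $S(V_0)=S_0$. $\blacksquare$

### 2.3. Sharpness for a single eigenvalue

We return to arbitrary $S_0$. First, ladders of every shape occur for actual singularities.

**Example 14.** Let $m\ge1$, $k\ge2$, $n=m+k-1$ and $D=(m+1)(k+1)$. Put $X=x_1\cdots x_k$ and $Y=y_1\cdots y_m$, and consider
$$f_s=XY+\sum_ix_i^{k+1}+\sum_jy_j^D+sY^{k+1}.$$
These germs are convenient and Newton nondegenerate for small $s$. The point $(1,\dots,1)$ is a vertex of the Newton polyhedron for $s=0$. For $s\ne0$ it is interior to a compact face of dimension $k$.

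When this point is interior to a compact face of dimension $e$, the least spectral number is $1$, it is simple, and its string has size $\min(n,n+1-e)$; see [KL, §5]. So this string is $\langle1,n\rangle$ for $f_0$ and $\langle1,m\rangle$ for $f_c$.

Inequality (1.1) for $J=[0,1]$ now forces $\langle1,n\rangle\in C$, and shows that no other string of $V_1$ contains $1$. Hence $S(V_1)$ contains the whole ladder
$$\langle1,m\rangle,\ \langle2,m+1\rangle,\ \dots,\ \langle k,n\rangle.$$

**Proposition 15.** *Fix a rational $\gamma$. Let $S_0,S_1$ be multisets of strings in $\gamma+\mathbb Z$, and let $C\subset S_0$ consist of unions of disjoint ladders in $S_1$. For the intervals $J=[\alpha,\alpha+1]$ with $\alpha\in\gamma+\mathbb Z$, choose integers*
$$d_J\ge|S_1|_{\partial J}-|C|_{\partial J},$$
*almost all zero. Then there are a non-characteristic Hodge module and a multiset $R$ such that*
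$$S(V_0^\gamma)=S_0+R,\qquad S(V_1^\gamma)=S_1+R,\qquad|V_0|_{J^\circ}-|V_1|_{J^\circ}=d_J\quad\text{for all these }J.$$

*Proof.* By taking direct sums, we reduce to four cases.

(1) *Raising one $d_J$ by $1$.* Use Theorem 13, with a single spectral number in $J^\circ$ for $V_0$, and with $V_1=0$.

(2) *A string $\langle a,b\rangle$ of $S_1$ in no ladder, with all $d_J$ minimal.* Use Theorem 13, giving $V_0$ the spectral numbers $a-\epsilon+i(1-\epsilon)$ for $0\le i\le b-a+1$, with $\epsilon>0$ small and rational.

(3) *A string of $S_0-C$, with all $d_J=0$.* On a disk there is a module whose $\phi_t$ has only this string. It comes from a symmetric power of the Tate curve variation, twisted by $t^{-\gamma}$ and a Tate twist. Pull it back by $t-s$.

(4) *A ladder of $k$ strings of size $m$ and its union, with all $d_J$ minimal.* If $k=1$, pull back the module on the disk in (3) by $t$. So let $k\ge2$, and take $f_s$ from Example 14.

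Let $\Gamma\subset\mathrm{SL}_{n+1}$ be the finite group of diagonal matrices fixing every monomial of $f_s$. Adding general multiples of high invariant powers of the variables makes the compactification in Theorem 9 equivariant. It does not change the equivariant invariants of $f_0$ and $f_c$ at the origin. Take the $\Gamma$-invariant part of the resulting module.

This part contains the extreme spectral numbers, because the volume form is invariant. So the argument of Example 14 produces the ladder in it. We claim that
$$\dim V_0^\Gamma-\dim V_1^\Gamma\le k-1.$$
The right side of (2.1), for the integral strings, is at least $k-1$. The claim thus forces equality in (2.1) and in each inequality summed to obtain it. It also forces all other integral strings to be common to $V_0^\Gamma$ and $V_1^\Gamma$.

Since $\Gamma\subset\mathrm{SL}_{n+1}$, the vanishing cohomology and the Milnor algebra have invariant parts of equal dimension [Wa]. So it suffices to bound the invariants in the sum of the Milnor algebras of $f_c$ at its other critical points near the origin. These points satisfy
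$$XY+(k+1)x_i^{k+1}=0,\qquad XY+(k+1)cY^{k+1}+Dy_j^D=0.$$

If $Y=0$, these equations give the origin. If $Y\ne0$, the first ones give $XY=\kappa Y^{k+1}$, where $\kappa$ is $0$ or $(-1/(k+1))^k$. Multiplying the second ones then gives
$$Y^{k+1}=\big(-(\kappa+(k+1)c)/D\big)^m.$$
Only $\kappa=0$ yields points near the origin. They have $x=0$ and prescribed values of $Y^{k+1}$ and the $y_j^D$, so they form one $\Gamma$-orbit.

At such a point the Hessian in $y$ is nondegenerate, since $D\ne m(k+1)$. Hence the $y_j$ are power series in $X$ in the local Milnor algebra. The invariants of the stabilizer are generated by $X$, the $x_i^{k+1}$ and the $y_j$, and so by $X$ alone. Multiplying the relations $\partial f_c/\partial x_i=0$ gives $(k+1)^kX^k=(-Y)^kX^{k-1}$. Since $Y$ is a unit, $X^{k-1}=0$, which proves the claim.

Finally, we move the ladder to the required position. Tate twists translate all strings by integers. Adding a term $z^d$ in a new variable and taking an eigenspace of $z\mapsto e^{2\pi i/d}z$ translates them by any $j/d$ with $0<j<d$, by the Thom–Sebastiani theorem [SS]. $\blacksquare$

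**Remark 16.** Theorem 13 and Proposition 15 concern realization by Hodge modules. They do not say that two given singularities satisfying the ladder relation are adjacent. When $S_0$ has longer strings, we also do not claim that the data for different eigenvalues can be prescribed simultaneously.
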